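\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\str}[1]{\mathfrak{A}(#1)}
\newcommand{\der}[1]{\mathfrak{U}(#1)}
\newcommand{\ax}[1]{\mathcal{T}(#1)}

\begin{document}

\title{Deciding Elementary Equivalence of Equational Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Equational graphs are the infinite graphs generated by deterministic hyperedge
replacement grammars. They include the configuration graphs of pushdown automata,
and they may have vertices of infinite degree. Their isomorphism problem is
decidable by a theorem of Courcelle. We prove that it is also decidable whether
two equational graphs satisfy the same first-order sentences. The procedure
reduces the question to the emptiness of a B\"uchi tree automaton. It runs in
doubly exponential time, and in exponential time for connected grammars. We also
show that elementarily equivalent equational graphs have a common elementary
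extension that is equational, and that elementary embeddability is decidable. One
level higher in the Caucal hierarchy, elementary equivalence is undecidable even
for forests.
\end{abstract}

\section{Introduction}

An \emph{equational graph} \cite{courcelle89} is obtained by unfolding forever a
hyperedge replacement grammar that has one rule per nonterminal. This is one of
the standard ways of presenting an infinite-state system. The class contains the
regular trees, the configuration graphs of pushdown automata and the context-free
graphs of Muller and Schupp \cite{caucal92,ms85}. It coincides with the class of
prefix-recognizable graphs of finite tree-width \cite{barthelmann98}. Monadic
second-order logic (MSO) is well understood on these graphs. Each of them has a
decidable MSO theory and is characterized up to isomorphism by one MSO sentence,
so isomorphism is decidable \cite{courcelle89,courcelle90}.

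First-order logic behaves differently. Two structures are \emph{elementarily
equivalent} if they satisfy the same first-order sentences, and this does not
imply isomorphism. For instance, let $T_a$ be the tree in which every vertex has
one incoming edge and two outgoing edges labeled $a$ and $b$, and in which every
backward walk eventually reads only $a$. Define $T_b$ symmetrically. These trees
are not isomorphic. They are elementarily equivalent because they contain the
same balls, each infinitely often. With vertices of infinite degree, even the
balls need not agree. A hub joined to all vertices of a ray is elementarily
equivalent to a hub joined to all vertices of a ray and of a two-way infinite
path. In an equational graph, such hubs can be nested and can overlap without
end.

Since single sentences can be checked, inequivalence is semi-decidable. The
difficulty is to certify that no sentence separates two graphs. For automatic
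structures this is impossible in general \cite{kll13}. We know of no earlier
decision procedure for equational graphs, or even for pushdown graphs. In this
paper we give one, for equational structures over any finite relational
signature and with no bound on the degree.

The two grammars cannot be compared by matching their derivations. Indeed, the
grammar of $T_a$ produces $T_b$ only as a limit, from a derivation that has no
first step. We therefore axiomatize derivations in first-order logic, in a way
that admits such limits, and prove that the axioms are complete. By Robinson's
joint consistency theorem, two graphs are then elementarily equivalent exactly
when a single structure carries a generalized derivation for each grammar. Two
superposed derivations may in general have infinite tree-width. We show that for
\emph{connected} grammars their tree-width is polynomially bounded, so a tree
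automaton can search for the structure. Every grammar can be made connected at
exponential cost.

\medskip\noindent\emph{Related work.} The closest result is Courcelle's
isomorphism test \cite{courcelle90}. The idea of cutting a grammar into connected
pieces, so that its derivation can be traced inside the graph, comes from that
work and from Caucal's normal forms \cite{caucal08}. Our Lemmas~\ref{lem:normal}
and~\ref{lem:width} adapt it. Sharper bounds for isomorphism are known for
regular trees and words \cite{lm13} and for deterministic context-free trees,
including unrooted ones \cite{waechter26}.

Kuske, Liu and Lohrey \cite{kll13} proved that elementary equivalence is
$\Pi^0_1$-complete for several classes of automatic structures. On the positive
side, Huschenbett and Kufleitner \cite{hk14} and van Gool and Steinberg
\cite{gs17} reduce first-order equivalence of words denoted by $\omega$-terms to
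an isomorphism problem, in the latter case through countable saturated models.
Such models are not available here, since the theory of $T_a$ already has
continuum many types. Adding unary functions in order to eliminate quantifiers on
sparse graphs is a known technique \cite{dkt13}. Our coding of structures by
trees follows \cite{gw99}.

\section{Definitions}

\subsection{Structures and Logic}

Let $\sigma$ be a finite relational signature with positive arities. A
\emph{fact} of a structure is a true relational atom $R(a_1,\ldots,a_k)$. The
\emph{Gaifman graph} joins two distinct elements when they occur in a common
fact. We write $\equiv$ for elementary equivalence and $\preceq$ for the
elementary substructure relation. Besides the L\"owenheim--Skolem theorem, we use
three classical results on countable languages \cite{ck90}.
\begin{itemize}
\item \emph{Joint consistency.} If two consistent theories, in languages $L$ and
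  $L'$, contain the same complete theory in the language $L\cap L'$, then their
  union is consistent.
\item \emph{Saturation.} Every structure has an $\aleph_1$-saturated elementary
  extension. In such a structure, every finitely satisfiable set of formulae with
  countably many variables and parameters is satisfiable.
\item \emph{Back-and-forth.} Suppose that each member of a family of partial
  isomorphisms can be extended, within the family, to any given element on either
  side. Then all members preserve all first-order formulae.
\end{itemize}

\subsection{Tree-Width and Tree Automata}

A \emph{tree decomposition} of a graph assigns a set of vertices, called a
\emph{bag}, to each node of a tree. Every edge must lie in a bag, and the nodes
containing any given vertex must form a nonempty subtree. Every finite clique
then lies in a bag. A graph has \emph{tree-width} at most $k$ if it has a
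decomposition with bags of size at most $k+1$. By the compactness theorem of
R.~Thomas, this holds as soon as it holds for all finite subgraphs (see
\cite{kt91,thomassen89}).

We use nondeterministic B\"uchi automata on labelings of the full binary tree.
Their emptiness problem is decidable in polynomial time \cite{vw86}. If the
language is nonempty, one can compute an accepted tree that is \emph{regular},
i.e.\ has finitely many distinct subtrees \cite{thomas90}.

\subsection{Equational Structures}

\begin{definition}
A \emph{system} $S$ consists of a finite set $Q$ of \emph{predicates}, a start
predicate $q_0\in Q$ and a finite set of \emph{calls}, as follows.
\begin{itemize}
\item A predicate $q$ has \emph{parameters} $x_1,\ldots,x_{\#q}$, where
  $\#q_0=0$. Some predicates are \emph{creating} and have a further variable
  $x_0$. Each predicate has a finite set of relational $\sigma$-atoms over its
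  variables.
\item A call $c$ has a source $q$, a target $q'$, a multiplicity
  $m(c)\in\{1,2,\ldots\}\cup\{\omega\}$, and an injection $f_c$ from
  $\{1,\ldots,\#q'\}$ to the indices of the variables of $q$.
\end{itemize}
\end{definition}

We display a predicate as a rule that lists its atoms and calls, and we write
finite multiplicities in binary. Up to notation, systems are deterministic graph
grammars \cite{caucal08}. A rule that creates several vertices is split into a
chain of rules, and multiplicities can be simulated by non-creating predicates.

The \emph{derivation tree} of $S$ has a root with predicate $q_0$. A node with
predicate $q$ has $m(c)$ children for each call $c$ with source $q$. These
children have \emph{label} $c$, and their predicate is the target of $c$. The
root has a special label. We assume that every predicate occurs in the tree.

The elements of the \emph{equational structure} $\str{S}$ are the nodes with a
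creating predicate. The value of $x_i$ at a node $u$ is denoted by $p_i(u)$. We
set $p_0(u)=u$ for creating nodes, and $p_i(w)=p_{f_c(i)}(u)$ if $i\geq 1$ and
$w$ is a child of $u$ with label $c$. A node \emph{generates} the facts obtained
by evaluating the atoms of its predicate. The facts of $\str{S}$ are those
generated by some node.

\begin{example}\label{ex:fan}
The hub with a ray from the introduction is given by:
\[\begin{array}{rcl}
\mathtt{Fan} & \leftarrow & \exists x_0\,.\; \mathit{hub}(x_0)\wedge\mathtt{First}(x_0)\\
\mathtt{First}(x_1) & \leftarrow & \exists x_0\,.\; e(x_1,x_0)\wedge\mathtt{Next}(x_0,x_1)\\
\mathtt{Next}(x_1,x_2) & \leftarrow & \exists x_0\,.\; s(x_1,x_0)\wedge e(x_2,x_0)\wedge\mathtt{Next}(x_0,x_2)
\end{array}\]
\end{example}

The \emph{cone} $D(u)$ is the set of elements in the subtree of $u$. The
variables of a node denote pairwise distinct elements on its path to the root.
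Moreover:
\begin{quote}
$(\ast)$\; Every fact that contains an element of $D(u)$ is generated in the
subtree of $u$. Every variable of a node in this subtree denotes an element of
$D(u)$ or a parameter of $u$.
\end{quote}

Let $u$ have predicate $q$. Two distinct indices $i,j$ are \emph{$h$-linked} in
$q$ if the Gaifman graph has a path from $p_i(u)$ to $p_j(u)$ whose inner
vertices lie in $D(u)$, and whose edges come from facts generated in the subtree
of $u$ at distance at most $h$ from $u$. This does not depend on the choice of
$u$. The inner vertices of such a path are at most $h$ levels below $u$. The
indices are \emph{linked} if they are $h$-linked for some $h$. We denote by $r$
the largest number of parameters of a predicate, and we put $d=|Q|(r+1)^2$.

\begin{lemma}\label{lem:linked}
Linked indices are $d$-linked, and the linked pairs can be computed in polynomial
time.
\end{lemma}

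\begin{proof}
Cut a path as above at $u$, if $u$ is an inner vertex. By $(\ast)$, each of the
one or two pieces is either a single edge generated at $u$, or a path between two
parameters of one child $w$, with inner vertices in $D(w)$ and edges generated in
the subtree of $w$. Conversely, such pieces witness that indices are linked.
Hence the family of all $(h+1)$-linked pairs is obtained from the family of
$h$-linked pairs by an operation that does not depend on $h$ and takes polynomial
time. These families increase with $h$ and have at most $d$ members, so they are
constant from $h=d$ on.\qed
\end{proof}

\begin{definition}\label{def:connected}
A system is \emph{connected} if the following hold:
\begin{enumerate}
\item Every predicate is creating, and every atom contains $x_0$.
\item For every call $c$ from $q$ to $q'$, we have $\#q'\geq 1$, the map $f_c$ is
  increasing, $f_c(1)=0$ and $f_c(\#q')=\#q$.
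\item In every predicate $q$, the index $0$ is linked to each of $1,\ldots,\#q$.
\end{enumerate}
\end{definition}

In a connected system, the parameters of a node are thus listed from the lowest
to the highest. The first is its parent and the last is the root. The system of
Example~\ref{ex:fan} is connected.

\section{Generalized Derivations}

Throughout this section, $S$ is a connected system. Let $\der{S}$ be the
expansion of $\str{S}$ by a unary relation for each label and by the graphs
$P_1,\ldots,P_r$ of the partial functions $p_1,\ldots,p_r$. We axiomatize the
first-order theory of $\der{S}$.

\subsection{Axioms}

We write $\#v$ for the number of parameters of the predicate of $v$. Let $1\leq
i\leq\#v$. The pair $(v,i)$ \emph{fits} a tuple $(c,i,c',g)$ if $v$ has label
$c$, the element $p_i(v)$ has label $c'$, and $g$ is a map into the positive
integers such that
\[ p_j(v)=p_{g(j)}(p_i(v))\qquad\text{for all } i<j\leq\#v. \]
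By $(\ast)$, every pair $(v,i)$ of $\der{S}$ fits exactly one tuple. The tuples
that arise in this way are the \emph{patterns} of $S$. They can be computed in
exponential time, by composing the maps $f_c$ along sequences of calls until no
new partial map appears for any pair of labels.

\begin{definition}
The theory $\ax{S}$ consists of first-order sentences that state the following.
\begin{description}
\item[(T1)] Every element has exactly one label, and exactly one element has the
  root label. Each $P_i$ is the graph of a partial function $p_i$, which is
  defined at $v$ iff $i\leq\#v$.
\item[(T2)] Every pair $(v,i)$ with $1\leq i\leq\#v$ fits a pattern of $S$.
\item[(T3)] If the predicate of $v$ is the source of $c$, then $m(c)$ elements
  $w$ have label $c$ and satisfy $p_1(w)=v$. Here $\omega$ means infinitely many.
\item[(T4)] The directed graph with edges $v\to p_i(v)$, for $i\geq 1$, has no
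  cycle.
\item[(T5)] The $\sigma$-facts are exactly those generated by the elements, where
  $p_0(v)=v$.
\end{description}
\end{definition}

Clearly $\der{S}\models\ax{S}$. In any model, we call $p_1(v)$ the \emph{parent}
of $v$, and we say that $v$ is \emph{$k$ levels below} $a$ if $p_1^k(v)=a$. By
(T4), there is at most one such $k$. A parameter of $v$ need not be an iterated
parent of $v$.

\begin{example}[cont.\ of Ex.~\ref{ex:fan}]
Join a two-way infinite $s$-path to the hub. Label its vertices by the call from
$\mathtt{Next}$ to itself, and let $p_1$ be the predecessor and $p_2$ the hub.
The result is a model of $\ax{S}$, in which the new vertices never reach the root
by iterating $p_1$. A finite cycle in place of the path is excluded by (T4).
\end{example}

A subset of a model is \emph{closed} if it contains the root and all parameters
of its members. Let $\mathit{Anc}(v)$ be the set of elements reachable from $v$
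by edges $\to$, including $v$. It is countable and closed, because by (T2) the
last parameter of a non-root element is the root.

\begin{lemma}\label{lem:basic}
The following hold in every model of $\ax{S}$.
\begin{enumerate}
\item If $w$ has label $c$ and parent $v$, then $p_j(w)=p_{f_c(j)}(v)$ for $1\leq
  j\leq\#w$.
\item If $1\leq i<j\leq\#v$, then $p_i(v)\to p_j(v)$.
\item Reachability is a linear order on $\mathit{Anc}(v)$.
\item If $(c,i,c',g)$ is a pattern and $a$ has label $c'$, then there is an
  element $v$, at least one level below $a$, such that $p_i(v)=a$ and $(v,i)$
  fits the pattern.
\end{enumerate}
\end{lemma}

\begin{proof}
Items 1 and 2 are instances of (T2), since in a pattern $(c,1,c',g)$ the map $g$
agrees with $f_c$.

For item 3, antisymmetry follows from (T4). Take paths from $v$ to $y$ and to
$z$. We show that $y$ and $z$ are comparable, by induction on the sum of the two
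lengths. This is clear if one path is empty. Otherwise, let their first steps
lead to $p_i(v)$ and $p_j(v)$, say with $i\leq j$. Starting from $p_i(v)$, we
have a shorter path to $y$ and, by item 2, a path to $z$ that is no longer than
before. The induction hypothesis applies.

For item 4, take an occurrence of the pattern in $\der{S}$, and read the sequence
of calls leading from its upper node to its lower node. By (T3), we can follow
this sequence from $a$. The required equalities result from composing the maps
$f_c$ along the sequence, so they hold by item 1.\qed
\end{proof}

\subsection{Completeness}

A \emph{matching} between two models of $\ax{S}$ is a bijection between countable
closed subsets that preserves labels and commutes with every $p_i$. Since all
atoms contain $x_0$, a fact can be generated only by an element that occurs in
it. Hence matchings are partial isomorphisms, by (T5).

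\begin{lemma}\label{lem:forth}
Let $M$ and $N$ be $\aleph_1$-saturated models of $\ax{S}$, let $h:X\to X'$ be a
matching from $M$ to $N$, and let $v\in M$. Then $h$ extends to a matching
defined at $v$.
\end{lemma}

\begin{proof}
Suppose first that $v\notin X$ has label $c$ and that its parent $u$ is in $X$.
Then $h(u)$ has a child with label $c$ outside $X'$. If $m(c)$ is finite, this is
because $h$ maps the $c$-children of $u$ in $X$ onto the $c$-children of $h(u)$
in $X'$. If $m(c)=\omega$, it follows from saturation. By
Lemma~\ref{lem:basic}(1), mapping $v$ to this child gives a matching.

Now let $v$ be arbitrary. By applying the first case countably many times, we can
assume that $X$ contains every element of $\mathit{Anc}(v)$ that has an iterated
parent in $X$. Then $Z=\mathit{Anc}(v)\setminus X$ is closed under $p_1$.
Introduce a variable $z'$ for each $z\in Z$, and write $b'=h(b)$ for $b\in X$. It
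suffices to satisfy the following conditions in $N$:
\begin{itemize}
\item the elements $z'$, for $z\in Z$, are pairwise distinct and lie outside
  $X'$;
\item $z'$ has the label of $z$, and $p_i(z')=(p_i(z))'$ for $1\leq i\leq\#z$.
\end{itemize}
By saturation, we only need to satisfy finitely many of them. Let $Y\subseteq Z$
be a finite nonempty set that covers the variables involved, and let $F\subseteq
X'$ be the finite set of elements to be avoided.

\smallskip\noindent\emph{A path through $Y$.} For $z\in Z$, let $X(z)$ be the set
of parameters of $z$ that lie in $X$. It contains the root. If $p_j(z)\in Z$ and
$p_i(z)\in X$, then $j<i$, by Lemma~\ref{lem:basic}(2) and because $X$ is closed.
So $p_i(z)$ is a parameter of $p_j(z)$. This shows that $X(z)\subseteq X(p_j(z))$
whenever $p_j(z)\in Z$.

By Lemma~\ref{lem:basic}(3), some directed path visits all of $Y$ and ends at an
element $y\in Y$. The path lies in $Z$, since $X$ is closed. The sets
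$X(p_1^L(y))$ increase with $L$ and have at most $r$ members, so they are
eventually constant. Let $a$ be the first element of the limit set in the
reachability order. Choose $L$ so large that the limit is attained and that no
element of $F$ is more than $L$ levels below $h(a)$. Prolong the path by $L$
parent steps, and then by the edge to $a$. We obtain
\[ v_0\to v_1\to\cdots\to v_n\to v_{n+1}=a, \qquad
   Y\subseteq\{v_0,\ldots,v_n\}\subseteq Z, \]
where $a$ is the parameter of $v_n$ of least index that lies in $X$. Write
$v_{t+1}=p_{j_t}(v_t)$.

\smallskip\noindent\emph{Copying the path.} Put $v'_{n+1}=h(a)$. For
$t=n,\ldots,0$, use Lemma~\ref{lem:basic}(4) to choose $v'_t$, at least one level
below $v'_{t+1}$, such that $p_{j_t}(v'_t)=v'_{t+1}$ and $(v'_t,j_t)$ fits the
same pattern as $(v_t,j_t)$. These elements have the right labels and are
distinct by (T4). The copies of the elements of $Y$ are more than $L$ levels
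below $h(a)$, so they avoid $F$.

It remains to show that $p_i(v'_t)=b'$ whenever $i\geq 1$ and $b=p_i(v_t)$ lies
in $\{v_0,\ldots,v_n\}\cup X$. We use downward induction on $t$. For $t=n+1$ the
claim holds because $h$ is a matching. For $t\leq n$ there are three cases.
\begin{enumerate}
\item If $i=j_t$, the claim holds by construction.
\item If $i>j_t$, the common pattern gives an index $l$ such that
  $b=p_l(v_{t+1})$ and $p_i(v'_t)=p_l(v'_{t+1})$. The latter is $b'$ by the
  induction hypothesis.
\item The case $i<j_t$ cannot occur. It would give $v_t\to b\to v_{t+1}$. If
  $b=v_s$, this closes a cycle, both for $s\leq t$ and for $s>t$. If $b\in X$,
  then $v_{t+1}\in X$, so $t=n$, which contradicts the minimality of $j_n$.\qed
\end{enumerate}
\end{proof}

A \emph{core} of a model $M$ is a countable subset $W$ that contains the root,
satisfies (T3), and in which every element reaches the root by iterating $p_1$
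inside $W$.

\begin{lemma}\label{lem:complete}
Every model $M$ of $\ax{S}$ has a core. Every core is isomorphic to $\der{S}$ and
is an elementary substructure of $M$. In particular, $\ax{S}$ is complete.
\end{lemma}

\begin{proof}
A core is obtained by choosing children level by level, starting from the root.
By Lemma~\ref{lem:basic}(1) and (T5), every core $W$ is closed and induces a copy
of $\der{S}$. Take $\aleph_1$-saturated elementary extensions $W^*$ of $W$ and
$M^*$ of $M$. The inverse of a matching is a matching, so by
Lemma~\ref{lem:forth} the matchings from $W^*$ to $M^*$ form a back-and-forth
family. The identity on $W$ belongs to this family. Hence $W\preceq M$.\qed
\end{proof}

\section{From Systems to Tree Automata}

We now reduce elementary equivalence to the emptiness of a tree automaton. We
first make both systems connected, then characterize equivalence by the existence
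of a common model, and finally recognize the codes of such models.

\subsection{Normalization}

For a structure $A$, let $A^+$ be obtained by adding an element $\top$, a new
unary relation $\{\top\}$ and a new binary relation $\{(a,\top)\mid a\in A\}$.
Plainly, $A\equiv B$ iff $A^+\equiv B^+$, and likewise for elementary
embeddability.

\begin{lemma}\label{lem:normal}
Given a system $S$, one can compute in exponential time a connected system that
generates $\str{S}^+$.
\end{lemma}

\begin{proof}
First change $S$ so that it generates $\str{S}^+$, by creating $\top$ at the root
and passing it to every predicate. For an element $a$, let $C(a)$ be the
connected component of $a$ in the Gaifman graph restricted to $D(a)$. Let $N(a)$
be the set of neighbours of $C(a)$ outside $C(a)$. By $(\ast)$, the set $N(a)$
consists of the parameters $p_i(a)$ such that $i$ is linked to $0$. These are
proper ancestors of $a$, and we list them from the lowest to the highest. If
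$a\neq\top$, the list ends with $\top$, and we denote its first member by
$\pi(a)$.

The new derivation tree has root $\top$ and parent function $\pi$, and the new
parameter list of $a$ is $N(a)$. Each fact is generated by its lowest element $a$.
Its other elements lie in $N(a)$, so condition 1 of
Definition~\ref{def:connected} holds. If $\pi(b)=a$, then $C(b)\subseteq C(a)$,
and therefore $N(b)\subseteq\{a\}\cup N(a)$. This gives condition 2.

For condition 3, it suffices to show that $C(a)$ is contained in the new cone of
$a$. Let $b\in C(a)\setminus\{a\}$. Then $C(b)$ is a proper subset of the
connected set $C(a)$, so $N(b)$ meets $D(a)$. The lowest member $\pi(b)$ of
$N(b)$ is therefore in $D(a)$, and hence in $C(a)$. Iterating $\pi$ from $b$ thus
reaches $a$.

It remains to describe this tree by a system. The new predicate of $a$ consists
of its old predicate and the order in which the indices of $N(a)$ are listed. For
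a node $u$ in the old subtree of $a$, let the \emph{trace} of $u$ consist of its
old predicate and the partial injection $\{(i,j)\mid p_i(u)=p_j(a)\}$. Given the
new predicate of $a$, the trace of $u$ determines:
\begin{itemize}
\item the facts generated at $u$ whose lowest element is $a$;
\item whether $u$ is an element with $\pi(u)=a$ and, if so, its new predicate and
  its parameter map.
\end{itemize}
For each occurring trace of an element $u$ with $\pi(u)=a$, we introduce one
call, whose multiplicity is the number of nodes with that trace.

The trace of a child is determined by its label and the trace of its parent. So
the traces form a graph of exponential size, with edges weighted by
multiplicities, and the required numbers are weighted counts of paths from the
trace of $a$. A count is $\omega$ iff one of the paths meets a cycle or an edge
of weight $\omega$. Otherwise it has exponentially many bits and is computed by
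dynamic programming. There are exponentially many new predicates, and we keep
those reachable from the predicate of $\top$.\qed
\end{proof}

\subsection{Joint Models}

Let $S$ and $S'$ be connected systems over $\sigma$, with disjoint auxiliary
symbols. From now on, primes refer to $S'$. A \emph{joint model} is a countable
(possibly finite) model of $\ax{S}\cup\ax{S'}$.

\begin{lemma}\label{lem:joint}
We have $\str{S}\equiv\str{S'}$ iff a joint model exists. Both structures embed
elementarily in the $\sigma$-reduct of any joint model.
\end{lemma}

\begin{proof}
The second statement follows from Lemma~\ref{lem:complete} and gives the ``if''
direction. Conversely, suppose that $\str{S}\equiv\str{S'}$. Then the theories of
$\der{S}$ and $\der{S'}$ contain the same complete $\sigma$-theory. By joint
consistency and the L\"owenheim--Skolem theorem, their union has a countable
model.\qed
\end{proof}

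The next lemma is the only place where condition 3 of
Definition~\ref{def:connected} is used. Put
\[ K=(r+1)\bigl(1+(d'+1)r'\bigr)+2. \]

\begin{lemma}\label{lem:width}
The Gaifman graph of a joint model, taken over all its relations, has a tree
decomposition whose bags have size at most $K$ and contain both roots.
\end{lemma}

\begin{proof}
Let $G$ be the undirected graph with edges $\{v,p_i(v)\}$ for $i\geq 1$. By (T4),
every finite nonempty set of elements has a member that is not a parameter of any
member. Its neighbours in the set are among its own parameters, so they form a
clique of size at most $r$, by Lemma~\ref{lem:basic}(2). Removing such members
one at a time shows that all finite subgraphs of $G$ have tree-width at most $r$.
Hence $G$ has a decomposition with bags of size at most $r+1$. By (T5), $G$
contains the Gaifman graph of the $\sigma$-reduct.

Now consider an element $v$ and a parameter $p'_i(v)$. The Gaifman graph of the
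$\sigma$-reduct has a path $\gamma(v,i)$ from $v$ to $p'_i(v)$ whose vertices,
except the last, are at most $d'$ levels below $v$ with respect to $p'_1$. In
$\der{S'}$, this holds by condition 3 and Lemma~\ref{lem:linked}, with a length
that depends only on $i$ and the predicate of $v$. It is thus a first-order
property, and it holds in the joint model by Lemma~\ref{lem:complete}.

For all $v$ and $i$, add $p'_i(v)$ to every original bag that meets
$\gamma(v,i)$. Since $\gamma(v,i)$ is a path of $G$, these bags form a subtree
that includes all original bags containing $v$ or $p'_i(v)$. So we still have a
tree decomposition, and it now covers the edges $\{v,p'_i(v)\}$.

An element $w$ is a non-final vertex of $\gamma(v,i)$ only if $v=(p'_1)^k(w)$ for
some $k\leq d'$. Each original member of a bag therefore causes at most
$(d'+1)r'$ additions. Finally, add the two roots to every bag.\qed
\end{proof}

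\subsection{Recognizing Joint Models}

Let $\tau$ consist of the label symbols and of the symbols $P_i$ and $P'_i$. A
\emph{letter} is a $\tau$-structure on at most $K$ \emph{names} from
$\{1,\ldots,2K\}$, equipped with two linear orders $<$ and $<'$ and with a subset
of \emph{new} names. A \emph{code} labels the full binary tree with letters, so
that:
\begin{itemize}
\item a name of a letter is new iff it does not occur at the parent node, and all
  names at the top node are new;
\item adjacent letters agree, on their common names, on $\tau$ and on both
  orders.
\end{itemize}
A code describes a $\tau$-structure. Each new occurrence of a name is an element,
and the name denotes this element for as long as it persists downwards. The facts
are those listed in the letters. By the second condition, every letter is an
induced substructure.

\begin{lemma}\label{lem:automaton}
Given connected systems $S$ and $S'$, one can build in exponential time a B\"uchi
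tree automaton that accepts only codes of $\tau$-reducts of joint models, and
accepts some code of the $\tau$-reduct of each joint model.
\end{lemma}

\begin{proof}
The automaton accepts the codes that satisfy the following conditions, together
with the same conditions with $S$ and $S'$ exchanged.
\begin{description}
\item[(a)] In every letter, each name has exactly one label of $S$, and
  $P_i(x,y)$ implies $x<y$. Exactly one name has the root label of $S$, and it is
  new only at the top node.
\item[(b)] For every element $v$, the number of elements $w$ with $P_i(v,w)$ is
  $1$ if $i\leq\#v$ and $0$ otherwise. For every call $c$ whose source is the
  predicate of $v$, the number of elements $w$ with label $c$ and $P_1(w,v)$ is
  $m(c)$.
\item[(c)] For every element $v$, some letter contains $v$ and all its
  parameters. In this letter, every pair $(v,i)$ fits a pattern, and every fact
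  that $v$ generates under $S$ is generated under $S'$ by one of the elements of
  that fact.
\end{description}
The tests in (c) involve only elements of the letter in question.

\smallskip\noindent\emph{Correctness.} These conditions give (T1)--(T3) for both
systems. They also ensure that both systems generate the same $\sigma$-facts,
which we take as the interpretation of $\sigma$, so (T5) holds. For (T4), recall
that two linear orders that agree on their common elements have a common linear
extension. Adding one node at a time, we see that the orders $<$ on any finite
subtree extend to a single linear order. This excludes cycles.

Conversely, take a joint model and the decomposition from Lemma~\ref{lem:width}.
Restrict it to a countable subtree that covers all elements and edges, and turn
it into a full binary tree by repeating bags. Name the elements from the top
down, giving each new element a name that is absent from the parent. Extend each
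of the two acyclic parameter graphs to a linear order, and restrict these orders
to the bags. The resulting code satisfies (a) and (b). It satisfies (c) because
an element and its parameters form a clique.

\smallskip\noindent\emph{Construction.} By keeping a letter in its state, the
automaton checks (a) and the definition of a code. Condition (b) imposes
polynomially many counting requirements on each element $v$. A witness $w$ is
\emph{counted} at the highest node that contains both $v$ and $w$. This is the
unique node that contains both and at which one of them is new.

For a finite required value $m$, the automaton keeps a counter for $v$, set to
$m$ at the node where $v$ is new. At each node, it subtracts the number of
witnesses counted there and distributes the remainder among the children that
contain $v$. It rejects if this is impossible. Each positive counter raises the
\emph{obligation} to find a witness counted at or below the current node. The
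counters bound the number of witnesses by $m$. If there were fewer than $m$, some
counter would remain positive at a depth beyond all of them, and its obligation
would fail. If there are exactly $m$, the true counts give a valid distribution.

For the value $\omega$, the automaton passes a token along an infinite branch of
nodes that contain $v$, and raises the same obligation at each of them. By
K\"onig's lemma, a branch on which all these obligations can be met exists iff
there are infinitely many witnesses. Condition (c) gives one more obligation,
raised where $v$ is new.

An obligation is specified by a name and a requirement, so there are polynomially
many kinds. Each is either met at the current node or passed to a child in which
the name persists, and none may be passed on forever. We enforce this by the
breakpoint construction \cite{mh84}. The state holds the set of pending
obligations and a watched subset. When the watched subset becomes empty, the
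state is accepting, and the subset is reset to all pending obligations. If all
obligations can be met, then sending each one towards a nearest witness gives an
accepting run.

Since $K$ is polynomial, letters and states have polynomially many bits. Once the
patterns are computed, all transitions can be listed in exponential time.\qed
\end{proof}

\section{Decidability and Complexity}

We can now assemble the decision procedure.

\begin{theorem}\label{thm:main}
Given two systems $S$ and $S'$, one can decide in doubly exponential time whether
$\str{S}\equiv\str{S'}$. Exponential time suffices if both systems are connected.
If the structures are equivalent, one can compute an equational structure in
which both embed elementarily.
\end{theorem}

\begin{proof}
For connected systems, Lemmas~\ref{lem:joint} and~\ref{lem:automaton} reduce the
problem to the nonemptiness of a B\"uchi tree automaton of exponential size. In
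the general case, we apply Lemma~\ref{lem:normal} first.

If the language is nonempty, it contains a regular code. We turn this code into a
system with one rule for each distinct subtree. The rule takes the non-new names
of its letter as parameters, creates the new names, and calls the rules of the
two children. Its atoms are the facts generated under $S$ by those names whose
parameters all lie in the letter. By condition (c), this system generates the
$\sigma$-reduct of a joint model, and Lemma~\ref{lem:joint} gives the embeddings.
If Lemma~\ref{lem:normal} was applied, we omit the two added relations and the
name of $\top$, which is the same in every letter.\qed
\end{proof}

A system that generates the graph of reachable configurations of a pushdown
automaton can be computed from the automaton \cite{caucal92,ms85}. This gives the
following special case.

\begin{corollary}
Elementary equivalence of pushdown graphs is decidable.
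\end{corollary}

Joint models also capture elementary embeddings.

\begin{theorem}
Given two systems $S$ and $S'$, one can decide whether $\str{S}$ embeds
elementarily in $\str{S'}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:normal}, we may assume that both systems are connected. We
claim that an embedding exists iff some joint model $M$ has a core $W$ for $S$
and a core $W'$ for $S'$ with $W\subseteq W'$.

Given such cores, Lemma~\ref{lem:complete} yields $W\preceq M$ and $W'\preceq M$
over $\sigma$, and hence $W\preceq W'$. Conversely, assume that
$\str{S}\preceq\str{S'}$, and name all elements by constants. The elementary
diagrams of $\der{S}$ and $\der{S'}$ both contain the elementary diagram of
$\str{S}$, which is complete in their common language. So they have a common
countable model, in which the constants name the two cores.

The existence of $W$ and $W'$ is an MSO property of codes. Indeed, a set of
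elements is represented by $2K$ sets of nodes, and both reachability and
infiniteness are MSO-definable on the binary tree. By Rabin's theorem
\cite{rabin69}, we can decide whether some code accepted by the automaton of
Lemma~\ref{lem:automaton} has this property.\qed
\end{proof}

Finally, a short reduction shows that finite tree-width and a decidable MSO
theory are not enough for Theorem~\ref{thm:main}. Equational graphs lie on the
first level of the Caucal hierarchy. The second level contains all graphs that
are MSO-interpretable in the tree unfolding of a pushdown graph \cite{cw03}.

\begin{theorem}
Elementary equivalence is undecidable on the second level of the Caucal
hierarchy, even for disjoint unions of finite edge-labeled paths.
\end{theorem}

\begin{proof}
Equality of rational relations is undecidable \cite{fr68}. Let
$R\subseteq\Sigma^*\times\Sigma^*$ be given by a finite automaton that reads
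pairs from $(\Sigma\cup\{\varepsilon\})^2$. Consider a pushdown automaton that
first idles for any number of steps and then simulates a run, pushing each pair
that it reads. From an accepting state, it takes an edge labeled $\$$ to a state
with two outgoing edges, labeled by fresh symbols $1$ and $2$. After the edge
$j$, it empties its stack and labels each step by the $j$-th component of the
popped pair.

Unfold the configuration graph, keep the nodes that come after a $\$$-edge, and
contract the $\varepsilon$-edges. The last two steps are MSO interpretations. The
resulting graph $G_R$ has infinitely many components for each $(u,v)\in R$, and
no others. Such a component consists of a vertex with two outgoing paths, which
spell $1u^{\mathrm{rev}}$ and $2v^{\mathrm{rev}}$. If $R=R'$, then $G_R$ and
$G_{R'}$ are isomorphic. Otherwise some finite component occurs in only one of
them, and a first-order sentence expresses this.\qed
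\end{proof}

\section{Conclusion}

We have shown that elementary equivalence and elementary embeddability are
decidable for equational structures. The proof rests on two facts about connected
systems: their derivations have a simple complete axiomatization, and any two
generalized derivations of one structure together have polynomial tree-width. Two
questions remain. We have no lower bound that matches the doubly exponential
running time. We also do not know whether elementary equivalence is decidable for
prefix-recognizable graphs of infinite tree-width.

\end{document}
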